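\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2(\mathbb{C})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Polar cubics and quadratic foliations with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F75, 32S65}

\begin{abstract}
We give a short elementary proof of the theorem of Cerveau, D\'eserti,
Garba Belko and Meziani that $\PP$ carries exactly four quadratic foliations
with one singular point, up to automorphisms. The tool is the polar cubic of
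the singular point. When it is irreducible, a parametrization turns the problem
into finding the polynomials in one variable with no nonzero root. When it is
not, there is an invariant line and the foliation reduces to a linear
differential equation. Neither Milnor numbers nor machine computations are
needed.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent A quadratic foliation $\F$ of $\PP$ is given, up to a nonzero scalar,
by a $1$-form
$$\Omega=a\,\dd X+b\,\dd Y+c\,\dd Z,$$
where $a,b,c\in\C[X,Y,Z]$ are cubic forms satisfying the \textsc{Euler} relation
$$Xa+Yb+Zc=0$$
and having no common factor. The last condition means that the singular set
$\mathrm{Sing}(\F)=\{a=b=c=0\}\subset\PP$ is finite. In the chart $Z=1$ the
foliation is defined by $\omega=a(x,y,1)\,\dd x+b(x,y,1)\,\dd y$. A line is
invariant if $\Omega$ restricts to zero on the corresponding plane of $\C^3$.
For the line $Z=0$, for instance, this says that $Z$ divides $a$ and $b$. Two
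foliations are conjugate if an automorphism of $\PP$ carries one to the other.

\medskip

\noindent A general quadratic foliation has seven singular points. Those with
only one were determined by \textsc{Cerveau}, \textsc{D\'eserti},
\textsc{Garba Belko} and \textsc{Meziani}. The purpose of this note is to give
a simpler proof of their classification \cite[Th\'eor\`eme 1]{CDGM}.

\begin{theorem}\label{main}
A quadratic foliation of $\PP$ has exactly one singular point if and only if it
is conjugate to one of the foliations $\F_1,\dots,\F_4$ defined in the chart
$Z=1$ by
\begin{itemize}
\item[\texttt{1.}] $\omega_1=x^2\dd x+y^2(x\dd y-y\dd x)$;
\item[\texttt{2.}] $\omega_2=x^2\dd x+(x+y^2)(x\dd y-y\dd x)$;
\item[\texttt{3.}] $\omega_3=xy\dd x+(x^2+y^2)(x\dd y-y\dd x)$;
\item[\texttt{4.}] $\omega_4=(x+y^2-x^2y)\dd y+x(x+y^2)\dd x$.
\end{itemize}
These four foliations are pairwise nonconjugate.
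\end{theorem}

\noindent The proof in \cite{CDGM} expresses that the singular point has
\textsc{Milnor} number $7$, separately for each type of $1$-jet. Nilpotent
points are excluded by a chain of computations of intersection multiplicities.
Saddle-nodes are handled by expanding an implicit function to order $7$ with
Maple. A zero $1$-jet leads to three further cases, according to the tangent
cone.

\medskip

\noindent Later work has placed these cases in wider settings.
\textsc{Alc\'antara} studied degenerate quadratic foliations through geometric
invariant theory \cite{A1}. She also described, in any degree, the foliations
whose only singular point has nonzero linear part, by rank conditions on a
curvilinear scheme of length $d^2+d+1$, where $d$ is the degree \cite{A2}.
\textsc{Mozo-Fern\'andez} and \textsc{Pantale\'on-Mondrag\'on} treat a singular
point of multiplicity $d$, by computing its \textsc{Milnor} number along the
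lines of the tangent cone \cite{MP}. \textsc{Fidalgo Mart\'inez} and
\textsc{Mozo-Fern\'andez} classify the quadratic foliations all of whose
singular points are saddle-nodes or nilpotent \cite{FM}.

\medskip

\noindent Instead of measuring the given singular point, we look for a second
one. All singular points lie on the polar cubic of the given point, that is, on
the curve where $\F$ is tangent to the lines through it. There are three
possibilities (\S\,\ref{s:polar}):
\begin{itemize}
\item[\texttt{1.}] the polar is a cuspidal cubic; then a second singular point
always exists (\S\,\ref{s:cusp});
\item[\texttt{2.}] the polar is a nodal cubic; then a certain polynomial in one
variable must be a monomial, and this gives $\F_4$ (\S\,\ref{s:node});
\item[\texttt{3.}] there is an invariant line; sending it to infinity gives
$\F_1$, $\F_2$ and $\F_3$ (\S\,\ref{s:line}).
\end{itemize}
Nilpotent points and saddle-nodes need not be distinguished. Singular points
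are produced from two facts only: a nonconstant polynomial has a root, and two
projective conics meet.

\medskip

\noindent Polar curves of foliations are a standard tool (\emph{see}
\cite{CO,Mol}). When the $1$-jet is zero the polar is the tangent cone, and the
idea of looking for singular points on the lines of that cone is already in
\cite{CDGM} and \cite{MP}. To our knowledge, what is new here is the use of an
irreducible polar in the same way, together with the trichotomy above. The
third case concerns quadratic vector fields without zeros in the affine plane;
over $\mathbb{R}$ such fields were classified by \textsc{Gasull},
\textsc{Sheng} and \textsc{Llibre} \cite{GSL}. That $\F_1,\F_2,\F_3$ become
simple in the chart $X=1$ was observed in \cite{CDGM}. No result of these papers
is used below.

\section{Classification by the polar cubic}

\subsection{The polar of a singular point}\label{s:polar}

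Let $\F$ be a quadratic foliation which is singular at $O=(0:0:1)$. Then $a$
and $b$ have degree at most $2$ in $Z$, so the \textsc{Euler} relation gives
$$c=Z\,c_2(X,Y)+c_3(X,Y),$$
where $c_i$ is a binary form of degree $i$.

\begin{defi}
The \emph{polar} of $O$ is the cubic $\Gamma$ with equation $c=0$.
\end{defi}

\noindent The polar contains $\mathrm{Sing}(\F)$. Since
$c=\Omega(\partial/\partial Z)$, a linear change of coordinates fixing $O$ acts
on $c$ by substitution, up to a nonzero factor. Thus $\Gamma$ depends only on
$\F$ and $O$.

\begin{lem}\label{l:tri}
Either $\F$ has an invariant line, or there are homogeneous coordinates with
$O=(0:0:1)$ in which
$$c=X^3-Y^2Z\qquad\text{or}\qquad c=-(XYZ+X^3+Y^3).$$
\end{lem}

\begin{proof}
Suppose that some linear form divides both $c_2$ and $c_3$; this includes the
case where one of them is zero. We may take this form to be $Y$. Then $Y$
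divides $c$, hence also $a$ by the \textsc{Euler} relation, and the line $Y=0$
is invariant.

Suppose now that $c_2$ and $c_3$ are coprime. After a linear change of $X,Y$ we
have $c_2=Y^2$ or $c_2=XY$. Substituting $Z+\ell(X,Y)$ for $Z$, with $\ell$
linear, adds $\ell c_2$ to $c_3$, so we may modify $c_3$ freely modulo $c_2$.
If $c_2=Y^2$, then $c_3\equiv(\alpha X+\beta Y)^3$ with $\alpha\neq0$, and we
take $\alpha X+\beta Y$ as the new coordinate $X$. If $c_2=XY$, then
$c_3\equiv\alpha X^3+\beta Y^3$ with $\alpha\beta\neq0$. In both cases rescaling
the coordinates gives the stated form.
\end{proof}

\begin{lem}\label{l:diff}
Let $\Omega_0=a_0\,\dd X+b_0\,\dd Y+c\,\dd Z$ be a form with cubic coefficients
which satisfies the \textsc{Euler} relation and has the same last coefficient
as $\Omega$. There is a quadratic form $h(X,Y,Z)$ such that
$$\Omega=\Omega_0+h\,(Y\dd X-X\dd Y).$$
A point of $\Gamma$ with $Y\neq0$ is singular for $\F$ if and only if
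$a=a_0+Yh$ vanishes there.
\end{lem}

\begin{proof}
The first assertion follows from $X(a-a_0)+Y(b-b_0)=0$. The second follows from
the relation $Xa+Yb=0$, which holds on $\Gamma$.
\end{proof}

\subsection{The cuspidal case}\label{s:cusp}

\begin{pro}\label{p:cusp}
If $c=X^3-Y^2Z$, then $\F$ has a singular point other than $O$.
\end{pro}

\begin{proof}
Apply Lemma \ref{l:diff} with $\Omega_0=-X^2Z\,\dd X+YZ^2\,\dd Y+c\,\dd Z$. For
every $t\in\C$ the point $(t:1:t^3)$ lies on $\Gamma\setminus\{O\}$, and
$$a(t,1,t^3)=-t^5+h(t,1,t^3).$$
The six monomials of degree $2$ evaluate at $(t,1,t^3)$ to
$1,t,t^2,t^3,t^4,t^6$. Hence $h$ cannot cancel the term $-t^5$. The polynomial
$a(t,1,t^3)$ is therefore nonconstant, and any of its roots gives a singular
point other than $O$.
\end{proof}

\subsection{The nodal case}\label{s:node}

In homogeneous coordinates $\omega_4$ becomes
$$\Omega_4=(X^2Z+XY^2)\,\dd X+(XZ^2+Y^2Z-X^2Y)\,\dd Y-(XYZ+X^3+Y^3)\,\dd Z.$$

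\begin{pro}\label{p:node}
If $c=-(XYZ+X^3+Y^3)$, then $\mathrm{Sing}(\F)=\{O\}$ if and only if $\Omega$ is
equal to $\Omega_4$ or to its image under the exchange of $X$ and $Y$.
\end{pro}

\begin{proof}
Apply Lemma \ref{l:diff} with $\Omega_0=\Omega_4$. The points of
$\Gamma\setminus\{O\}$ are represented by the vectors
$$m(t)=(t,\;t^2,\;-1-t^3),\qquad t\in\C^*.$$
At $m(t)$ the coefficient $X^2Z+XY^2$ takes the value $-t^2$, so
$$a(m(t))=t^2R(t),\qquad\text{where}\quad R(t)=h(m(t))-1.$$
Consequently $\mathrm{Sing}(\F)=\{O\}$ if and only if $R$ has no root in
$\C^*$, that is, if and only if $R$ is a nonzero monomial.

The monomials $X^2$, $XY$, $Y^2$, $XZ$, $YZ$, $Z^2$ evaluate at $m(t)$ to
$$t^2,\quad t^3,\quad t^4,\quad -t-t^4,\quad -t^2-t^5,\quad 1+2t^3+t^6.$$
These polynomials are linearly independent, so $R$ determines $h$. Moreover, if
$\kappa$ is the coefficient of $Z^2$ in $h$, then
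$$R(t)=\kappa t^6+\dots+(\kappa-1).$$
The two extreme coefficients cannot both vanish. So $R$ is a monomial exactly
when $R=-1$ or $R=t^6$, that is, when $h=0$ or $h=Z^2-2XY$. The first value
gives $\Omega_4$. The second gives $a=YZ^2+X^2Z-XY^2$ and
$b=Y^2Z+X^2Y$, which is $\Omega_4$ with $X$ and $Y$ exchanged.
\end{proof}

\noindent The case $h=0$ of this computation shows that $O$ is the only zero of
$\Omega_4$ in $\PP$. Thus $\F_4$ is indeed a quadratic foliation with one
singular point.

\subsection{The case of an invariant line}\label{s:line}

The foliations for which $Z=0$ is invariant are those with $a=Z\widetilde P$
and $b=Z\widetilde Q$, where $\widetilde P$ and $\widetilde Q$ are quadratic
forms; then $c=-(X\widetilde P+Y\widetilde Q)$. In the chart $Z=1$ we have
$$\omega=P\,\dd x+Q\,\dd y,\qquad \deg P,\ \deg Q\leq2.$$
Write $P_2$, $Q_2$ for the homogeneous parts of degree $2$ of $P$, $Q$. The
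singular points are the common zeros of $P$ and $Q$ in $\C^2$, together with the
zeros of the binary cubic $xP_2+yQ_2$ on the line at infinity. This cubic has
at least one zero. Hence there is exactly one singular point if and only if
\begin{equation}\label{e:one}
\begin{gathered}
P\text{ and }Q\text{ have no common zero in }\C^2,\text{ and}\\
xP_2+yQ_2\text{ is the cube of a nonzero linear form.}
\end{gathered}
\end{equation}

\begin{lem}\label{l:ode}
A quadratic foliation with an invariant line and exactly one singular point is
defined, in a suitable affine chart, by one of the differential equations
\begin{itemize}
\item[\texttt{1.}] $y'=\lambda y+r(x)$, with $\lambda\in\C$;
\item[\texttt{2.}] $xy'=r(x)$, with $r(0)\neq0$,
\end{itemize}
where $r$ is a polynomial of degree exactly $2$.
\end{lem}

\begin{proof}
Send the line to infinity. By \eqref{e:one} and a linear change of $x,y$ we may
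assume that $xP_2+yQ_2=x^3$. Then $P_2=x^2-y\ell$ and $Q_2=x\ell$ for some
linear form $\ell$. The conics $\widetilde P=0$ and $\widetilde Q=0$ meet, and
by \eqref{e:one} they do so at infinity. At a common zero of $P_2$ and $Q_2$ we
have $x^3=0$, hence $x=0$ and $\ell=0$. So $\ell=\alpha x$ with $\alpha\in\C$,
and
$$P=p(x)+(\beta-\alpha x)y,\qquad Q=q(x)+\gamma y,$$
where $p=x^2+\cdots$ and $q=\alpha x^2+\cdots$, the dots denoting terms of
degree at most $1$.

If $\gamma\neq0$, the restriction of $P$ to the curve $Q=0$ is
$p+(\alpha x-\beta)q/\gamma$. This polynomial has degree $3$ if $\alpha\neq0$
and degree $2$ if $\alpha=0$, so it has a root, contrary to \eqref{e:one}.
Therefore $\gamma=0$. Also $q\neq0$, since $P$ has zeros.

If $q$ is constant, then $\alpha=0$ and we have an equation of the first type.

Otherwise, translate $x$ so that $q(0)=0$. For each root $x_0$ of $q$ the
polynomial $P(x_0,y)$ has no zero, which means that $\beta=\alpha x_0$ and
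$p(x_0)\neq0$. In particular $\beta=0$ and $p(0)\neq0$. If $\alpha=0$, then $q$
is a nonzero constant times $x$ and we have an equation of the second type. If
$\alpha\neq0$, then $0$ is the only root of $q$, so $q=\alpha x^2$ and
$$\omega=p(x)\,\dd x+\alpha x\,(x\dd y-y\dd x).$$
The projective transformation $(x,y)\mapsto(1/x,\,y/x)$ pulls this form back to
$$x^{-4}\bigl(\alpha x\,\dd y-x^2p(1/x)\,\dd x\bigr).$$
The polynomial $x^2p(1/x)$ has degree $2$ and constant term $1$, so this is
again an equation of the second type.
\end{proof}

\begin{pro}\label{p:line}
Up to conjugacy, the quadratic foliations with an invariant line and exactly one
singular point are $\F_1$, $\F_2$ and $\F_3$.
\end{pro}

\begin{proof}
The projective transformation $(x,y)\mapsto(1/y,\,x/y)$ pulls $\omega_1$,
$\omega_2$, $\omega_3$ back to $y^{-4}$ times
$$x^2\dd x-\dd y,\qquad (y+x^2)\dd x-\dd y,\qquad (1+x^2)\dd x-x\dd y.$$
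These three forms satisfy \eqref{e:one}. So $\F_1$, $\F_2$, $\F_3$ are quadratic
foliations with an invariant line and one singular point, and they are conjugate
respectively to the equations
\begin{equation}\label{e:models}
y'=x^2,\qquad y'=y+x^2,\qquad xy'=1+x^2.
\end{equation}

Conversely, take an equation as in Lemma \ref{l:ode} and write
$r=r_2x^2+r_1x+r_0$, with $r_2\neq0$.
\begin{itemize}
\item[\texttt{1.}] For $y'=r$, translate $x$ so that $r_1=0$. The new unknown
$u=(y-r_0x)/r_2$ satisfies $u'=x^2$.
\item[\texttt{2.}] For $y'=\lambda y+r$ with $\lambda\neq0$, rescale $x$ so that
$\lambda=1$. The new unknown $u=(y+r_1x+r_0+r_1)/r_2$ satisfies $u'=u+x^2$.
\item[\texttt{3.}] For $xy'=r$ with $r_0\neq0$, rescale $x$ so that $r_2=r_0$.
The new unknown $u=(y-r_1x)/r_0$ satisfies $xu'=1+x^2$.
\end{itemize}
All these changes of variables are affine, hence automorphisms of $\PP$.
\end{proof}

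\begin{rem}\label{r:distinct}
The four foliations are pairwise nonconjugate. Indeed, a conjugacy matches the
singular points, hence their polars. Each $\F_i$ is singular at $O$, and the
polars of $O$ for $\F_1,\dots,\F_4$ have equations
$$X^3,\qquad X^3,\qquad X^2Y,\qquad XYZ+X^3+Y^3.$$
They are a triple line (twice), a double line together with another line, and
an irreducible cubic. It remains to separate $\F_1$ from $\F_2$. All the leaves
of the first equation in \eqref{e:models} are algebraic, whereas the second
equation has the transcendental solution $y=\mathrm{e}^x-x^2-2x-2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\F$ be a quadratic foliation with exactly one singular point, which we
place at $O$. If $\F$ has an invariant line, it is conjugate to $\F_1$, $\F_2$
or $\F_3$ by Proposition \ref{p:line}. If not, Lemma \ref{l:tri} and
Proposition \ref{p:cusp} allow us to assume that $c=-(XYZ+X^3+Y^3)$, and $\F$
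is conjugate to $\F_4$ by Proposition \ref{p:node}. Conversely, we saw in
\S\,\ref{s:node} and \S\,\ref{s:line} that each $\F_i$ is quadratic and has
exactly one singular point. The last assertion is Remark \ref{r:distinct}.
\end{proof}

\section*{Index of notation}

\noindent\begin{tabular}{ll}
$\Omega$, $a$, $b$, $c$ & homogeneous $1$-form defining $\F$, and its
coefficients\\
$\omega$ & restriction of $\Omega$ to the chart $Z=1$\\
$\mathrm{Sing}(\F)$ & set of singular points of $\F$\\
$O$, $\Gamma$ & the point $(0:0:1)$ and its polar $c=0$\\
$\F_i$, $\omega_i$ & the four models of Theorem \ref{main}
\end{tabular}

\end{document}
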